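\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textbf{Proof.\ \ }}{\quad$\blacksquare$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathbf J}
\newcommand{\K}{\mathbf K}

\begin{document}
\title{Nonconvex momentum images on standard phase spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the convexity theorem of Atiyah, Guillemin, and Sternberg fails for torus actions on standard phase spaces. The cotangent bundle of a closed five-manifold, with its canonical symplectic form, has a Hamiltonian $\T^3$-action with nonconvex momentum image. On $T^*(\T^k\times\R)$, every connected open union of lines with a fixed irrational direction is a momentum image. The standard $\R^8$ has a Hamiltonian $\T^2$-action with disconnected momentum fibers. We also show that closedness of the cylinder valued momentum map can be replaced in the convexity theorem by an invariant compatible metric of bounded geometry exactly when the torus has dimension at most two.
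\end{abstract}

\section{Introduction}

Atiyah \cite{atiyah} and Guillemin and Sternberg \cite{gs} proved that the momentum map of a torus action on a compact connected symplectic manifold has a convex image. Atiyah obtained this together with the connectedness of the fibers, and Kirwan \cite{kirwan} proved convexity for non-Abelian groups. Most phase spaces of mechanics are not compact, so much subsequent work has looked for the hypothesis that should take the place of compactness.

One answer is a condition on the map. The Local-to-Global Principle of Condevaux, Dazord, and Molino \cite{cdm} and of Hilgert, Neeb, and Plank \cite{hnp} applies to proper momentum maps. Birtea, Ortega, and Ratiu \cite{bor1} weakened properness to closedness. In \cite{bor2} they carried the principle over to length spaces and deduced that a closed cylinder valued momentum map of a torus action with closed Hamiltonian holonomy has a weakly convex image. For non-Hamiltonian actions on compact manifolds see also Benoist \cite{benoist}.

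A second answer is a condition on the space. Convexity holds without properness for linear actions, cotangent lifted actions, and actions on affine varieties; see Sjamaar \cite{sjamaar}, Knop \cite{knop}, and, for the K\"ahler case, Heinzner and Huckleberry \cite{hh}. In each of these results the action respects some structure besides the symplectic form. The familiar counterexamples, on the other hand, come from deleting an invariant closed set, which in general changes the symplectic manifold. This leaves the question of whether convexity is a property of the standard phase spaces themselves. Does \emph{every} Hamiltonian torus action on a cotangent bundle have a convex momentum image? Does \emph{every} such action on $\R^{2n}$ have connected momentum fibers? When the momentum map is proper, actions on exact symplectic manifolds are known to be very rigid, by Karshon and Ziltener \cite{kz}. We show that both questions nevertheless have a negative answer.

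The paper has three parts. In Section~\ref{flex} we prove that, in the presence of a factor $\C^m$, the components of a momentum map transverse to an irrational line can be moved at will, up to arbitrarily small errors, by Hamiltonian diffeomorphisms. It follows that large invariant sets can be deleted without changing the symplectic manifold (Theorem~\ref{excision}). In Section~\ref{examples} we apply this principle. Every connected open union of parallel irrational lines is a momentum image on a fixed cotangent bundle (Theorem~\ref{universal}). Nonconvex images occur even over a closed configuration space (Theorem~\ref{closedbase}). The reduced spaces of a $\T^2$-action on Euclidean space can be $(\R^{2n}\setminus A)\times\R^2$ for an arbitrary compact set $A$ (Theorem~\ref{euclid}). In Section~\ref{metric} we return to the setting of \cite{bor2} and replace closedness of the map by an invariant compatible metric of bounded geometry. Convexity then holds for tori of dimension at most two and fails in every higher dimension.

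The construction draws on several known ideas. Passing to a limit of conjugations that commute with larger and larger rational subgroups is the method of Anosov and Katok \cite{ak}. Irrational directions defeat symplectic rigidity in Zehnder's hypersurfaces without closed characteristics \cite{zehnder}, in Polterovich's ball embeddings used by Guth \cite{guth}, and in the squeezing of bounded domains of $T^*\T^k$ by Feng and Zhang \cite{fz}. Removing a closed set without changing a symplectic manifold was studied by Tang \cite{tang} and by Karshon and Tang \cite{kt}, for rays and for certain subsets of hypersurfaces. The sets removed here can have nonempty interior. We do not determine all momentum images on cotangent bundles, and our method gives no nonconvex image on $\R^{2n}$.

\section{Symplectic flexibility along irrational directions}\label{flex}

Every diffeomorphism of a configuration space lifts to its cotangent bundle, so position variables can be deformed freely. Action variables cannot, because of the periods of the Liouville form. The goal of this section is to show that action variables taken modulo an irrational line behave like position variables.

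We write $\T^k=\R^k/\Z^k$ and identify its Lie algebra and the dual with $\R^k$. Hamiltonian vector fields are defined by $\mathbf i_{X_H}\omega=dH$. The space $\C^m=T^*\R^m$ has coordinates $z=q+ip$ and symplectic form $\sum dq_j\wedge dp_j$.

\begin{definition}
A unit vector $\ell\in\R^k$, $k\geq2$, is \textbf{irrational} if its entries are linearly independent over $\mathbb Q$.
\end{definition}

Fix such a vector and let $\varpi$ be the orthogonal projection of $\R^k$ onto $V:=\ell^\perp$. By Kronecker's theorem, $\varpi(\Z^k)$ is dense in $V$. Fix also
\begin{description}
\item[(i)] a manifold $X$ with a free $\T^k$-action,
\item[(ii)] an integer $m$ with $2m>\dim X-k$,
\item[(iii)] a symplectic manifold $P$ with a proper smooth function $y:P\to(0,\infty)$.
\end{description}
The torus acts on
\[
E:=T^*X\times\C^m\times P
\]
by cotangent lifts in the first factor. Its canonical momentum map $\J:E\to\R^k$ is surjective, since the action on $X$ is free. Set
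\[
\rho:=(\varpi\circ\J,y):E\longrightarrow V\times(0,\infty).
\]
When $P$ is a point we omit $y$ and the factor $(0,\infty)$ throughout.

More generally, let $\varphi:W\to V\times(0,\infty)$ be a local diffeomorphism and define
\[
E_W:=\{(e,b)\in E\times W\mid \rho(e)=\varphi(b)\}.
\]
The projection $E_W\to E$ is a local diffeomorphism, so $E_W$ inherits a symplectic form, a free action, and a momentum map. We denote the projection $E_W\to W$ again by $\rho$. A \textbf{chart} is an open subset of $W$ on which $\varphi$ is injective; we identify it with its image. A vector field on $W$ is \textbf{vertical} if in every chart it takes values in $V$. We fix a distance $d$ inducing the topology of $W$.

\begin{definition}
Let $O\subset W$ be open. A continuous map $f:W\to W$ is \textbf{liftable over} $O$ if, for every compact $C\subset E_W$ and every $\varepsilon>0$, there is a Hamiltonian diffeomorphism $\Psi$, generated by a function with compact support in $\rho^{-1}(O)$, such that
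\[
d\big(\rho(\Psi(e)),f(\rho(e))\big)<\varepsilon\qquad\text{for all }e\in C.
\]
\end{definition}

A uniform limit of maps liftable over $O$ is liftable over $O$. So is a composition $g\circ f$ of two such maps. Indeed, first lift $f$ on $C$ by some $\Psi$, then lift $g$ on $\Psi(C)$, and use the uniform continuity of $g$ near $f(\rho(C))$.

The next lemma is the central step. Translating $z$ by a long vector that rotates with a character $n\in\Z^k$ changes $\J$ by a large multiple of $n$, with a small relative error. If $n$ is almost parallel to $\ell$, the projection $\varpi$ retains the main term and suppresses the error.

\begin{lemma}\label{push}
Let $U\subset W$ be a chart, $\chi\in C^\infty_c(U)$, and $v\in V$ a unit vector. Suppose that $b+t\chi(b)^2v\in U$ for all $b\in U$ and $t\in[0,1]$. Then the map $f(b):=b+\chi(b)^2v$, extended by the identity, is liftable over $U$.
\end{lemma}

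\begin{proof}
The set $\rho^{-1}(U)$ is identified with an open subset of $E$, and compact subsets of $E_W$ have compact images in $E$. We may therefore assume that $W=V\times(0,\infty)$ and $E_W=E$.

Choose $n_j\in\Z^k$ such that
\[
\varpi(n_j)=\varepsilon_jv_j,\qquad \varepsilon_j>0,\quad \varepsilon_j\to0,\qquad |v_j|=1,\quad v_j\to v.
\]
Since $|n_j|\geq1$, the lines $\R n_j$ converge to $\R\ell$. Hence the projections $\varpi_j:\R^k\to V$ along $n_j$ are defined for large $j$ and converge to $\varpi$. The maps $\rho_j:=(\varpi_j\circ\J,y)$ thus converge to $\rho$ uniformly on compact sets.

The character $n_j$ defines a complex line bundle over $X/\T^k$. As $2m>\dim(X/\T^k)$, a generic $m$-tuple of its sections has no common zero. Normalizing, we obtain a smooth map $\sigma_j:X\to\C^m$ with
\[
|\sigma_j|=1,\qquad \sigma_j(\theta\cdot x)=e^{2\pi i\langle n_j,\theta\rangle}\sigma_j(x).
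\]
Let $x$ denote the base point in $T^*X$ and define functions on $E$ by
\[
G_j:=\operatorname{Re}\langle z,\sigma_j(x)\rangle,\qquad
a_j:=\frac{\chi\circ\rho_j}{\sqrt{\pi\varepsilon_j}},\qquad H_j:=a_jG_j.
\]

The flow of $G_j$ fixes $x$ and the point of $P$, sends $z$ to $z-it\sigma_j(x)$, and changes the covector at $x$ by a polynomial in $t$. In particular it is complete. The function $G_j$ is invariant when the torus acts simultaneously on $T^*X$ and, through the character $n_j$, on $\C^m$. By Noether's Theorem its flow preserves the momentum map of that action, which is
\[
\J-\pi|z|^2n_j .
\]

The function $a_j$ depends only on $y$ and on the components $\langle\J,\xi\rangle$ with $\langle n_j,\xi\rangle=0$. These functions Poisson commute with each other and with $G_j$. Their flows are complete and preserve $\J$, $y$, and $z$, so the same holds for $a_j$.

It follows that the trajectory $e_t$ of $H_j$ through a point $e$ is obtained by following the flow of $G_j$ for time $ta_j(e)$ and then that of $a_j$ for time $tG_j(e)$. Consequently $y(e_t)=y(e)$ and
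\[
\J(e_t)=\J(e)+\pi\big(|z-ita_j(e)\sigma_j(x)|^2-|z|^2\big)n_j .
\]
Applying $\varpi$ we find, for $0\leq t\leq1$,
\[
\rho(e_t)=\rho(e)+\big(t^2\chi(\rho_j(e))^2+R\big)v_j,
\qquad |R|\leq2\sqrt{\pi\varepsilon_j}\,|z|\max|\chi| .
\]
Hence, for any compact $C\subset E$,
\begin{equation}\label{limit}
\rho(e_t)\longrightarrow\rho(e)+t^2\chi(\rho(e))^2v\qquad\text{as }j\to\infty,
\end{equation}
uniformly in $(e,t)\in C\times[0,1]$.

It remains to adjust the support. Let $C_j:=C\cap\rho_j^{-1}(\operatorname{supp}\chi)$. By \eqref{limit} and the hypothesis on $U$, for large $j$ the trajectories that start in $C_j$ sweep out, during $0\leq t\leq1$, a compact subset of $\rho^{-1}(U)$. Multiply $H_j$ by a function with compact support in $\rho^{-1}(U)$ that equals one near this subset. These trajectories do not change. The points of $C\setminus C_j$ are stationary both before and after the modification, because $H_j$ vanishes near them. By \eqref{limit}, the time one map is the required lift when $j$ is large.
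\end{proof}

\begin{proposition}\label{flows}
The time one map of a vertical vector field with compact support in an open set $O\subset W$ is liftable over $O$.
\end{proposition}

\begin{proof}
By a partition of unity, the field is a finite sum of fields $hv$, where $v\in V$ is a unit vector and $h$ has compact support in a chart contained in $O$. If $\psi$ has compact support in the same chart and equals one on the support of $h$, then
\[
hv=\Big(\frac{\psi+h}{2}\Big)^2v+\Big(\frac{\psi-h}{2}\Big)^2(-v).
\]
The field is therefore of the form $\sum_{i=1}^r\chi_i^2v_i$. For large $N$, Lemma~\ref{push} applies to each of the maps $f_{i,N}(b):=b+N^{-1}\chi_i(b)^2v_i$. The Euler approximations $(f_{1,N}\circ\dots\circ f_{r,N})^N$ are thus liftable over $O$, and they converge uniformly to the time one map.
\end{proof}

We can now prove the main result of this section. If $E_W$ is an open subset of a manifold $M$ and $C\subset M$, we abbreviate $\rho(C\cap E_W)$ to $\rho(C)$.

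\begin{theorem}[Irrational Excision Principle]\label{excision}
Let $M$ be a symplectic manifold containing $E_W$ as an open symplectic submanifold, in such a way that $\rho^{-1}(L)$ is closed in $M$ for every compact $L\subset W$. Let $Z_0\subset W$ be a closed set such that $Z:=\rho^{-1}(Z_0)$ is closed in $M$. Assume that
\begin{description}
\item[(P)] for all compact sets $K\subset M\setminus Z$ and $C\subset M$ there is a vertical vector field on $W$, with compact support disjoint from $\rho(K)$, whose time one map sends $\rho(C)$ into $W\setminus Z_0$.
\end{description}
Then $M\setminus Z$ is symplectomorphic to $M$.
\end{theorem}

\begin{proof}
We first show that, for $K$ and $C$ as in (P), there is a compactly supported Hamiltonian diffeomorphism $\Psi$ of $M$ with
\begin{equation}\label{step}
\Psi|_K=\operatorname{id},\qquad \Psi(C)\cap Z=\varnothing .
\end{equation}
Let $f$ be the time one map given by (P). The set $\rho(K)$ is closed in $W$, because it meets every compact set in a compact set. So the support of the vector field has a relatively compact open neighborhood $O$ disjoint from $\rho(K)$.

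The set $C':=C\cap\rho^{-1}(\overline O)$ is a compact subset of $E_W$, and $f(\rho(C'))$ is at positive distance from $Z_0$. By Proposition~\ref{flows} there is a $\Psi$ with compact support in $\rho^{-1}(O)$ that moves $C'$ off $Z$. Extend it to $M$ by the identity. It fixes $K$ and $C\setminus C'$ pointwise. No point of $C\setminus C'$ lies in $Z$, since its image under $\rho$ would be a point of $Z_0$ fixed by $f$. This proves \eqref{step}.

Now let $(K_j)_{j\geq1}$ and $(D_j)_{j\geq1}$ be increasing sequences of compact sets whose interiors exhaust $M\setminus Z$ and $M$, respectively. We construct symplectomorphisms $\Phi_j$ of $M$ and increasing compact sets $C_j\supset D_j$ such that
\[
K_j\subset\Phi_j(C_j)\subset M\setminus Z,\qquad \Phi_{j}|_{C_{j-1}}=\Phi_{j-1}|_{C_{j-1}} .
\]
Start with $\Phi_0:=\operatorname{id}$ and $C_0:=\varnothing$. Given $\Phi_j$ and $C_j$, set
\[
K:=\Phi_j(C_j)\cup K_{j+1},\qquad C_{j+1}:=\Phi_j^{-1}(K)\cup D_{j+1}.
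\]
Apply \eqref{step} to $K$ and $C:=\Phi_j(C_{j+1})$. Then $\Phi_{j+1}:=\Psi\circ\Phi_j$ has the required properties.

The sequence $\Phi_j$ is eventually constant on every compact set. Its limit is therefore an injective local symplectomorphism $M\to M\setminus Z$. It is onto because its image contains every $K_j$.
\end{proof}

For a two-dimensional torus, condition (P) follows from a simple property of $Z_0$.

\begin{corollary}\label{halfplane}
Let $k=2$, let $w$ be a linear coordinate on $V$, and let $W=V\times(0,\infty)$. Suppose that $Z_0$ is invariant under $(w,y)\mapsto(w+t,y)$ for $t\geq0$, and that $w$ is bounded below on $Z_0\cap(V\times I)$ for every compact $I\subset(0,\infty)$. Then {\rm (P)} follows from the other hypotheses of Theorem~{\rm\ref{excision}}.
\end{corollary}

\begin{proof}
The set $L:=\rho(C\cap Z)$ is compact. Hence so is
\[
L':=Z_0\cap\{(w-t,y)\mid (w,y)\in L,\ t\geq0\}.
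\]
Choose a function $h\geq0$ that equals one on $L'$ and has compact support disjoint from the closed set $\rho(K)$. The forward flow of $-h\,\partial_w$ preserves $W\setminus Z_0$. It moves each point of $L$ at unit speed until that point leaves $Z_0$. A large multiple of this field therefore satisfies (P).
\end{proof}

\section{Momentum maps on standard phase spaces}\label{examples}

In each application below the deleted set $Z$ is invariant. We restrict the action to $M\setminus Z$ and carry it back to $M$ by the symplectomorphism of Theorem~\ref{excision}. All cotangent bundles have their canonical symplectic forms.

\subsection{Images on cotangent bundles. The case of an open base.}

\begin{theorem}\label{universal}
Let $\T^k$, $k\geq2$, act freely on a manifold $X$, and let $2m>\dim X-k$. Let $\Omega\subset\R^k$ be any nonempty connected open set such that $\Omega+\R\ell=\Omega$ for some irrational vector $\ell$. Then $T^*(X\times\R^m)$ has a free Hamiltonian $\T^k$-action whose momentum image is $\Omega$. In particular, this holds for $T^*(\T^k\times\R)$.
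\end{theorem}

\begin{proof}
Let $P$ be a point, so that $E=E_V=T^*(X\times\R^m)$. By Lemma~\ref{immersion} there is a local diffeomorphism $\varphi:W\to V$ with image $\varpi(\Omega)$, where $W$ is diffeomorphic to $\R^{k-1}$. The free Hamiltonian action on $E_W$ has momentum image $\varpi^{-1}(\varpi(\Omega))=\Omega$. It remains to prove that $E_W$ is symplectomorphic to $E$.

Let $U\subset W$ be a small open round ball whose closure is compact and lies in a chart. By the disc theorem, the pair $(W,U)$ is diffeomorphic to $\R^{k-1}$ with its open unit ball. Given compact subsets of $U$ and of $W$, an inward radial vector field with compact support away from the first moves the second into $U$. Theorem~\ref{excision}, with $M=E_W$ and $Z_0=W\setminus U$, therefore shows that $E_W\cong E_U$. The same argument for the pair $(V,\varphi(U))$ gives $E\cong E_{\varphi(U)}=E_U$.
\end{proof}

For $k=3$ the cross section of $\Omega$ is an arbitrary plane domain. Thus the momentum image need not be convex, its closure need not be convex, and it need not be simply connected. Taking $X=S^3\times S^3\times S^3$ with the three Hopf actions and $m=4$ gives these examples on a simply connected cotangent bundle.

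\begin{remark}\normalfont
Both the factor $\C^m$ and the irrationality are needed in this proof. Let $\Omega\subset\R^2$ be a strip of finite width. If its slope is irrational, we have shown that $\T^2\times\Omega\times\C\cong T^*\T^2\times\C$. Yet $\T^2\times\Omega$ is not symplectomorphic to $T^*\T^2$, by the theorem of Benci and Sikorav \cite{sikorav,eliashberg}. If the slope is rational, $\T^2\times\Omega\times\C$ is the product of an annulus of finite area with $T^*S^1\times\C$. By Gromov's nonsqueezing theorem \cite{gromov} it then contains no large symplectic balls.
\end{remark}

\subsection{Images on cotangent bundles. The case of a closed base.}

The factor $\C$ is needed only near the set being deleted. For a suitable closed base it is supplied by a magnetic term.

Let $\mathsf H$ be the Heisenberg group, that is, $\R^3$ with the product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
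\]
Let $N:=\Z^3\backslash\mathsf H$, a closed three-manifold. The left invariant forms $da$, $db$, and $\vartheta:=dc-a\,db$ trivialize $T^*N$, and the Liouville form is
\[
\lambda=u\,da+v\,db+y\,\vartheta .
\]
Translation in $c$ is a free circle action on $N$. Its cotangent lift has momentum map $y$.

\begin{lemma}\label{heisenberg}
Let $P:=N\times(0,\infty)$ with the symplectic form $-d(y\vartheta)$. The open set $\{y>0\}\subset T^*N$ is symplectomorphic to $\C\times P$ by a map that preserves $y$.
\end{lemma}

\begin{proof}
For functions $s$ and $t$, right multiplication by $(s,t,0)$ sends $(a,b,c)$ to $(a+s,b+t,c+at)$. It pulls $\vartheta$ back to
\[
\vartheta'=\vartheta+t\,da-s\,db-s\,dt .
\]
With $s=-v/y$ and $t=u/y$ this reads $\lambda=y\vartheta'-v\,d(u/y)$. Hence the diffeomorphism
\[
(\Z^3g,u,v,y)\longmapsto\Big(\frac uy-iv,\ \Z^3g\cdot\big(-\tfrac vy,\tfrac uy,0\big),\ y\Big)
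\]
pulls $p\,dq+y\vartheta$ back to $\lambda$.
\end{proof}

\begin{theorem}\label{closedbase}
Let $Q$ be the closed five-manifold $\T^2\times N$ and let $\alpha$ be an irrational number. Then $T^*Q$ has a free Hamiltonian $\T^3$-action whose momentum image is the nonconvex set
\[
\{\mu\in\R^3\mid \mu_3<e^{\mu_1+\alpha\mu_2}\}.
\]
\end{theorem}

\begin{proof}
The cotangent lifted action of $\T^2\times S^1$ on $M:=T^*Q$ is free, and its momentum map $(\mu_1,\mu_2,y)$ is onto $\R^3$. Consider the closed invariant set
\[
Z:=\{y\geq e^{\mu_1+\alpha\mu_2}\}.
\]
The action on $M\setminus Z$ has the stated image, so it suffices to show that $M\setminus Z\cong M$.

By Lemma~\ref{heisenberg}, the open set $\{y>0\}\subset M$ is the space $E=T^*\T^2\times\C\times P$ of Section~\ref{flex}, with $X=\T^2$ and $m=1$. The function $y$ is proper on $P$ because $N$ is compact. Take $\ell$ proportional to $(-\alpha,1)$ and $w:=-(\mu_1+\alpha\mu_2)$. The functions $w$ and $y$ are continuous on all of $M$, so the preimages under $\rho$ of compact sets are closed in $M$. Finally, $Z=\rho^{-1}(Z_0)$ with $Z_0=\{w\geq-\log y\}$. Corollary~\ref{halfplane} and Theorem~\ref{excision} now apply.
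\end{proof}

\subsection{Fibers and reduced spaces in Euclidean space}

\begin{theorem}\label{euclid}
Let $A\subset\R^{2n}$, $n\geq1$, be any compact set. The standard $\R^{2n+6}$ has an effective Hamiltonian $\T^2$-action whose reduced spaces, over a nonempty open set of regular values, are symplectomorphic to $(\R^{2n}\setminus A)\times\R^2$. In particular, the standard $\R^8$ has a Hamiltonian $\T^2$-action whose momentum map has disconnected fibers.
\end{theorem}

\begin{proof}
On $\C^3$ write $z_j=\sqrt{I_j/\pi}\,e^{-2\pi i\phi_j}$, so that $\omega=\sum d\phi_j\wedge dI_j$. Consider the linear $\T^2$-action with momentum map
\[
\mu=(\mu_1,\mu_2):=(I_1-I_3,\,I_2-I_3).
\]
Its critical values form three rays. Over every other value the action is free, and the reduced space is symplectomorphic to the standard plane.

On the open set where $z_1z_2z_3\neq0$ and $\phi_1+\phi_2+\phi_3\notin\Z$, let $\psi\in(0,1)$ represent $\phi_1+\phi_2+\phi_3$. Put
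\[
g(\mu):=\sqrt{1+|\mu|^2},\qquad I:=I_3-g(\mu),\qquad
\theta_i:=\phi_i+\psi\,\frac{\partial g}{\partial\mu_i}\quad(i=1,2).
\]
Then $\omega=d\theta_1\wedge d\mu_1+d\theta_2\wedge d\mu_2+d\psi\wedge dI$. The inequality $I>0$ forces $I_1,I_2,I_3>0$ for every $\mu$. These coordinates therefore give an equivariant symplectic open embedding
\[
T^*\T^2\times S\hookrightarrow\C^3,\qquad S:=(0,1)\times(0,\infty).
\]
If $S'\subset S$ is compact, the image of $T^*\T^2\times S'$ is closed in $\C^3$, because $\mu$ is proper on it.

Let $M:=\C^3\times\C^{n-1}\times\C$, with the trivial action on the last two factors. Choose a closed disc $D\subset\R^2$ with $A\subset D\times\C^{n-1}$. Since $S$ has infinite area, $D$ embeds symplectically in $S$, and we regard $A$ as a subset of $S\times\C^{n-1}$. Choose a compactly supported smooth function $y:S\times\C^{n-1}\to[0,1]$ with $y^{-1}(1)=A$, and let $P:=\{y>0\}$.

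The function $y:P\to(0,\infty)$ is proper, and $E=T^*\T^2\times\C\times P$ is an open subset of $M$. By the preceding observation on $S'$, the preimages under $\rho$ of compact sets are closed in $M$. Fix an irrational $\ell$ and a linear coordinate $w$ on $V$, and set
\[
Z_0:=\{w\geq0,\ y=1\}.
\]
The invariant set $Z=\rho^{-1}(Z_0)$ is closed in $M$ for the same reason. By Corollary~\ref{halfplane} and Theorem~\ref{excision}, $M\setminus Z$ is symplectomorphic to $\R^{2n+6}$.

Let $\mu$ lie off the three rays, with $w(\varpi(\mu))>0$. The reduced space of $M$ at $\mu$ is $\R^2\times\C^{n-1}\times\C$. That of $M\setminus Z$ is the complement in it of a copy of $A\times\C$, placed by means of a symplectic embedding $D\to\R^2$. Such an embedding extends to a symplectomorphism of $\R^2$, which proves the first statement. For the second, let $A$ be a circle in $\R^2$.
\end{proof}

\begin{remark}\normalfont
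The momentum map of a linear torus action has connected fibers, so the action on $\R^8$ is not symplectically linearizable. However, the proof of Theorem~\ref{excision} shows that on each compact set it coincides with a conjugate of a linear action by a compactly supported Hamiltonian diffeomorphism. In the same way, the action of Theorem~\ref{closedbase} is a limit of conjugates of a cotangent lifted action. Neither connectedness nor convexity survives such limits.
\end{remark}

\section{Metric convexity without closedness}\label{metric}

In \cite{bor2}, closedness of the momentum map is used to prove that the space of connected components of its fibers is complete. We now determine when a metric hypothesis on the symplectic manifold can be used instead.

\begin{definition}
A symplectic torus action on $(M,\omega)$ has \textbf{bounded geometry} if it preserves a compatible almost complex structure whose metric is complete, has bounded sectional curvature, and has positive injectivity radius.
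\end{definition}

All symplectic torus actions on closed manifolds have this property, and so do all linear ones. Their momentum maps need not be closed when the manifold is not compact.

We recall the cylinder valued momentum map from \cite{cdm,bor2}. Let $\T^k$ act symplectically on a connected manifold $M$. The periods of the closed $\R^k$-valued one-form $\xi\mapsto\mathbf i_{\xi_M}\omega$ form the \textbf{Hamiltonian holonomy} $\mathcal H\subset\R^k$. On the associated connected covering $\widetilde M$ this form has a primitive $\widetilde\K:\widetilde M\to\R^k$, which descends to $\K:M\to\R^k/\overline{\mathcal H}$. For a Hamiltonian action, $\widetilde M=M$ and $\K$ is the usual momentum map. A subset of the cylinder is \textbf{weakly convex} if any two of its points are joined by a geodesic contained in it.

\subsection{Tori of dimension at most two}

\begin{lemma}\label{trajectories}
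Suppose that the action has bounded geometry. Let $\xi\in\Z^k$ and $F:=\langle\widetilde\K,\xi\rangle$. Then every maximal forward or backward gradient trajectory of $F$ on which $F$ is bounded converges to a critical point.
\end{lemma}

\begin{proof}
Let $Y$ be the lift of $\xi_M$ to $\widetilde M$, so that $|\nabla F|=|Y|$. Take $\varepsilon$ as in Lemma~\ref{killing}, whose conclusions lift to $\widetilde M$. For a point $x$ with $|Y(x)|<\varepsilon$, let $c(x)$ be the value of $F$ at a zero of $Y$ within distance $\varepsilon$ of $x$. By that lemma, $c(x)$ is well defined, it takes equal values at two such points less than $8\varepsilon$ apart, and
\begin{equation}\label{loj}
|F(x)-c(x)|\leq|Y(x)|^2 .
\end{equation}

Along a trajectory the element of length is $|dF|/|Y|$. The part where $|Y|\geq\varepsilon$ thus has finite length. After discarding an initial piece we may assume that this length is less than $\varepsilon$. Then $c(x)$ equals a constant $c$ on the remaining part. By \eqref{loj}, that part has length at most $\int|F-c|^{-1/2}\,|dF|$, which is finite since $F$ is monotone and bounded. By completeness the trajectory has a limit, and by maximality the limit is a critical point.
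\end{proof}

Given this lemma, we can follow Atiyah's Morse theoretic approach \cite{atiyah}.

\begin{theorem}\label{positive}
Let $\T^k$ act symplectically, with bounded geometry, on a connected manifold $M$.
\begin{description}
\item[(i)] For every $\xi\in\Z^k$, the function $\langle\widetilde\K,\xi\rangle$ has connected fibers and all its local extrema are global.
\item[(ii)] If $k\leq2$, then $\widetilde\K(\widetilde M)$ is convex and $\K(M)$ is weakly convex.
\end{description}
\end{theorem}

\begin{proof}
\textbf{(i)} We may assume that $F=\langle\widetilde\K,\xi\rangle$ is not constant. It is a Morse--Bott function with even indices and coindices. Let $\Sigma$ be the union of the critical set, the trajectories that converge upward to a critical point other than a local maximum, and those that converge downward to a critical point other than a local minimum. By the stable manifold theorem, $\Sigma$ lies in a countable union of submanifolds of codimension at least two. Its complement $B$ is therefore dense and path connected. It is also invariant under the gradient flow.

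Suppose that $Z$ is a critical component consisting of local maxima. Its basin of attraction is open. If $x\in B$ lies in the closure of this basin, then $F\leq F(Z)$ along the forward trajectory of $x$. By Lemma~\ref{trajectories}, $x$ lies in the open basin of some component of local maxima, which must then be $Z$. So the basin of $Z$ contains $B$. Hence $F(Z)=\max F$, and $Z$ is the only component of local maxima. If there is no local maximum, Lemma~\ref{trajectories} shows that $F\to+\infty$ along every forward trajectory in $B$. The same reasoning applies to minima.

Consequently, $F$ maps each trajectory in $B$ onto $(\inf F,\sup F)$. For $c$ in this interval, the flow defines a continuous retraction of $B$ onto $B\cap F^{-1}(c)$, so the latter set is connected. It is dense in the regular part of $F^{-1}(c)$, because $B$ is dense and invariant. The regular part is dense in $F^{-1}(c)$, because the Hessian is indefinite at the critical points of this level. Thus $F^{-1}(c)$ is connected. The extremal levels were treated above.

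\medskip

\textbf{(ii)} Line segments project to geodesics of the cylinder, so it suffices to prove that $\Delta:=\widetilde\K(\widetilde M)$ is convex. This is clear if $\Delta$ lies in a line. Otherwise $k=2$ and $\widetilde\K$ is a submersion on an open dense set. The image $O$ of that set is open and dense in $\Delta$.

By (i), every line of rational slope meets $\Delta$ in a connected set. The pairs of points of $O$ that span such a line are dense in $\Delta\times\Delta$, so $\overline\Delta$ is convex. If $\mu$ is an interior point of $\overline\Delta$, the set $O\cap(2\mu-O)$ is open and nonempty. Some line of rational slope through $\mu$ therefore meets $O$ on both sides of $\mu$, and $\mu\in\Delta$.

It remains to consider two points $\mu,\mu'\in\Delta$ at which a nonzero linear function $\langle\cdot,\xi\rangle$ attains its maximum on $\Delta$. If $\xi$ has rational slope, the segment between them lies in $\Delta$ by (i). If not, $\xi$ generates a dense subgroup, so any $x\in\widetilde\K^{-1}(\mu)$ lies over a fixed point of $\T^2$. No nonzero weight at that point vanishes on $\xi$. By the equivariant Darboux theorem, $x$ is then a local maximum of $\langle\widetilde\K,\xi'\rangle$ for all $\xi'$ near $\xi$. For rational $\xi'$ it is a global maximum by (i). Hence $\langle\mu-\mu',\xi'\rangle\geq0$ for all $\xi'$ near $\xi$, with equality at $\xi$. This forces $\mu=\mu'$.
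\end{proof}

\subsection{Tori of dimension at least three}

\begin{theorem}\label{negative}
For every $k\geq3$, the cotangent bundle $T^*(\T^k\times\R)$ has a free Hamiltonian $\T^k$-action of bounded geometry such that neither the momentum image nor its closure is convex.
\end{theorem}

\begin{proof}
Let $r:=k-1$ and let $\ell$ be proportional to $(1,2^{1/k},\dots,2^{r/k})$. The norm of a nonzero algebraic integer is a nonzero integer, so there is a $c>0$ with
\begin{equation}\label{dioph}
|\langle\ell,\xi\rangle|\geq c|\xi|^{-r}\qquad\text{for all }\xi\in\Z^k\setminus\{0\}.
\end{equation}
Choose a bounded open set $W\subset V$, diffeomorphic to $\R^r$, whose closure is not convex. By the proof of Theorem~\ref{universal}, the manifold
\[
E_W=\T^k\times(W+\R\ell)\times\C
\]
is symplectomorphic to $T^*(\T^k\times\R)$. Its momentum image is $W+\R\ell$. We construct the metric on $E_W$.

Let $\delta:W\to(0,1]$ be a regularized distance to the boundary \cite[Chapter VI]{stein}. Thus $\delta$ is smooth and comparable to $\operatorname{dist}(\cdot,\partial W)$, and both $|d\delta|$ and $\delta|\nabla^2\delta|$ are bounded. Write the momentum as $w+s\ell$ with $w\in W$, and split $d\theta=d\theta_V+\ell\,d\theta_\ell$ in the same way. The metric
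\[
\mathsf g:=\delta^{-2}|dw|^2+\delta^2|d\theta_V|^2+\delta^{2r}ds^2+\delta^{-2r}d\theta_\ell^2+|dz|^2
\]
is invariant and compatible with the symplectic form.

Fix $w_0\in W$, put $\delta_0:=\delta(w_0)$, and let $\mathsf g_0$ be the flat metric obtained by replacing $\delta$ with $\delta_0$. By \eqref{dioph}, a nonzero lattice vector $\xi$ has $\mathsf g_0$-length at least
\[
\max\{\delta_0|\xi|,\ c(\delta_0|\xi|)^{-r}\}\geq\min\{1,c\}.
\]
Every point over $w_0$ is therefore the center of an embedded Euclidean $\mathsf g_0$-ball, of radius independent of $w_0$, on which $|w-w_0|<\frac12\operatorname{dist}(w_0,\partial W)$. On this ball, $\log(\delta/\delta_0)$ and its first two derivatives with respect to $\mathsf g_0$ are bounded independently of $w_0$. Hence $\mathsf g$ is complete, has bounded curvature, and has a uniform lower bound on the volume of unit balls. By the estimate of Cheeger, Gromov, and Taylor \cite{cgt}, these properties imply that the injectivity radius is positive.
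\end{proof}

\begin{remark}\normalfont
Multiplying by a symplectic two-torus on which a circle acts by translations gives a non-Hamiltonian action of bounded geometry. Its holonomy is closed and its cylinder valued momentum map is a submersion, but the image is not weakly convex. So the closedness of $\K$ in the Abelian convexity theorem of \cite{bor2} cannot be replaced by bounded geometry.
\end{remark}

\section{Appendix: immersions and Killing fields}

We prove here the two elementary facts used above.

\begin{lemma}\label{immersion}
Every nonempty connected open set $O\subset\R^r$ is the image of a local diffeomorphism defined on $\R^r$.
\end{lemma}

\begin{proof}
The case $r=1$ is clear. For $r\geq2$, cover $O$ by the interiors of countably many compact solid round cylinders $Z_j\subset O$. Since $O$ is connected, there is an immersed curve $\gamma:\R\to O$ that traverses the axis of $Z_j$ during the interval $[2j,2j+1]$. Let $\kappa$ be its curvature.

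Let $R(t)$ be the supremum of the radii $\varrho$ such that $\varrho\kappa(t)<1$ and the closed normal disc of radius $\varrho$ at $\gamma(t)$ lies in $O$. The function $R$ is positive and lower semicontinuous, and it exceeds the radius of $Z_j$ on $[2j,2j+1]$. A partition of unity gives a smooth function $0<\varrho<R$ with the same property. The manifold
\[
\{(t,v)\mid v\perp\gamma'(t),\ |v|<\varrho(t)\}
\]
is diffeomorphic to $\R^r$. On it, $(t,v)\mapsto\gamma(t)+v$ is a local diffeomorphism onto $O$.
\end{proof}

\begin{lemma}\label{killing}
Let $M$ be a complete Riemannian manifold with bounded sectional curvature and positive injectivity radius. There is an $\varepsilon>0$ such that the generator $Y$ of any isometric action of $\R/\Z$ has the following properties.
\begin{description}
\item[(i)] If $|Y(x)|<\varepsilon$, then $x$ is joined to a zero of $Y$ by a geodesic of length at most $|Y(x)|$ along which $|Y|\leq|Y(x)|$.
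\item[(ii)] $Y$ vanishes along every geodesic of length less than $10\varepsilon$ that joins two of its zeros.
\end{description}
\end{lemma}

\begin{proof}
Let $\Lambda^2>0$ bound the absolute value of the curvature. Take $10\varepsilon$ smaller than both $1/\Lambda$ and the injectivity radius. Then (ii) follows from the uniqueness of short geodesics.

For (i), the orbit of $x$ has length at most $|Y(x)|$, so it lies in the closed convex ball of that radius about $x$. Its center of mass \cite{karcher} is a fixed point in this ball. Along the minimizing geodesic from that point to $x$, the field $Y$ is a Jacobi field that vanishes initially. By Rauch's comparison theorem its norm is nondecreasing up to distance $\pi/(2\Lambda)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trans. Moscow Math. Soc.} \textbf{23} (1970).

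\bibitem{atiyah} M. F. Atiyah, Convexity and commuting Hamiltonians, \emph{Bull. London Math. Soc.} \textbf{14} (1982).

\bibitem{benoist} Y. Benoist, Actions symplectiques de groupes compacts, \emph{Geom. Dedicata} \textbf{89} (2002).

\bibitem{bor1} P. Birtea, J.-P. Ortega, and T. S. Ratiu, Openness and convexity for momentum maps, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009).

\bibitem{bor2} P. Birtea, J.-P. Ortega, and T. S. Ratiu, Metric convexity in the symplectic category, arXiv preprint (2006).

\bibitem{cgt} J. Cheeger, M. Gromov, and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} \textbf{17} (1982).

\bibitem{cdm} M. Condevaux, P. Dazord, and P. Molino, G\'eom\'etrie du moment, \emph{Travaux du S\'eminaire Sud-Rhodanien de G\'eom\'etrie I}, Lyon (1988).

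\bibitem{eliashberg} Y. Eliashberg, New invariants of open symplectic and contact manifolds, \emph{J. Amer. Math. Soc.} \textbf{4} (1991).

\bibitem{fz} Q. Feng and J. Zhang, Symplectic squeezing of domains in $T^*\T^n$, preprint (2025).

\bibitem{gromov} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, \emph{Invent. Math.} \textbf{82} (1985).

\bibitem{gs} V. Guillemin and S. Sternberg, Convexity properties of the moment mapping, \emph{Invent. Math.} \textbf{67} (1982).

\bibitem{guth} L. Guth, Symplectic embeddings of polydisks, \emph{Invent. Math.} \textbf{172} (2008).

\bibitem{hh} P. Heinzner and A. Huckleberry, K\"ahlerian potentials and convexity properties of the moment map, \emph{Invent. Math.} \textbf{126} (1996).

\bibitem{hnp} J. Hilgert, K.-H. Neeb, and W. Plank, Symplectic convexity theorems and coadjoint orbits, \emph{Compositio Math.} \textbf{94} (1994).

\bibitem{karcher} H. Karcher, Riemannian center of mass and mollifier smoothing, \emph{Comm. Pure Appl. Math.} \textbf{30} (1977).

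\bibitem{kt} Y. Karshon and X. Tang, Symplectic excision, arXiv preprint (2021).

\bibitem{kz} Y. Karshon and F. Ziltener, Hamiltonian group actions on exact symplectic manifolds with proper momentum maps are standard, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018).

\bibitem{kirwan} F. Kirwan, Convexity properties of the moment mapping III, \emph{Invent. Math.} \textbf{77} (1984).

\bibitem{knop} F. Knop, Convexity of Hamiltonian manifolds, \emph{J. Lie Theory} \textbf{12} (2002).

\bibitem{sikorav} J.-C. Sikorav, Rigidit\'e symplectique dans le cotangent de $\T^n$, \emph{Duke Math. J.} \textbf{59} (1989).

\bibitem{sjamaar} R. Sjamaar, Convexity properties of the moment mapping re-examined, \emph{Adv. Math.} \textbf{138} (1998).

\bibitem{stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press (1970).

\bibitem{tang} X. Tang, Removing a ray from a noncompact symplectic manifold, arXiv preprint (2018).

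\bibitem{zehnder} E. Zehnder, Remarks on periodic solutions on hypersurfaces, in \emph{Periodic Solutions of Hamiltonian Systems and Related Topics}, Reidel (1987).

\end{thebibliography}

\end{document}
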